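\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\Sz}{\mathcal{S}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{thm}{Theorem}
\newtheorem*{thmp}{Theorem 1$'$}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{The sphere minimizes the $L^p$ norm\\ of the Szeg\H{o} projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the standard sphere minimizes the $L^p$ operator norm of the Szeg\H{o} projection among all compact weighted CR submanifolds of complex Euclidean space of a given CR dimension, whatever their Levi form and codimension. The minimum is the norm on the Heisenberg group. This answers a question of Dall'Ara and Lamel. We also show that the minimum equals the value conjectured by Liu up to a factor polynomial in the dimension.
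\end{abstract}

\maketitle

\section{Introduction}

The Szeg\H{o} projection of a CR manifold $M$ with a background measure $\nu$ is the orthogonal projection of $L^2(M,\nu)$ onto the CR functions. We write $N_p(M,\nu)$ for its operator norm on $L^p(M,\nu)$, which may be infinite. There are two standard examples. One is the Heisenberg group
\[
\Hn^n=\{(z,w)\in\C^n\times\C\colon \imag w=|z|^2\},
\]
with Lebesgue measure $\sigma$ in the coordinates $(z,\real w)$. The other is the unit sphere $\Sp^{2n+1}\subset\C^{n+1}$, with its rotation invariant probability measure $\omega$. Throughout, $n\geq1$.

Dall'Ara and Lamel \cite{DL} proved that $N_p(M,\nu)\geq N_p(\Hn^n,\sigma)$ if $M$ is a smooth $(2n+1)$-dimensional CR manifold of hypersurface type that satisfies a compactness condition, their property C, at a strongly pseudoconvex point. By results of Kohn \cite{Koh} and Baracco \cite{Bc} on $\overline\partial_b$, this covers the compact pseudoconvex CR submanifolds of hypersurface type of complex Euclidean space. They asked whether that class contains a minimizer, and whether the sphere is one.

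We first show that for compact embedded manifolds the inequality needs no geometric hypothesis.

\begin{thm}\label{thm:lower}
Let $M\subset\C^m$ be a compact CR submanifold of class $C^2$, of CR dimension $n$ and arbitrary codimension. For every measure $\nu$ on $M$ with positive continuous density,
\[
N_p(M,\nu)\geq N_p(\Hn^n,\sigma)\qquad(1\leq p\leq\infty).
\]
\end{thm}

The bound is attained, which answers both questions.

\begin{thm}\label{thm:sphere}
For $1\leq p\leq\infty$ we have $N_p(\Sp^{2n+1},\omega)=N_p(\Hn^n,\sigma)$. Hence the sphere minimizes $N_p$ among all the pairs $(M,\nu)$ of Theorem \ref{thm:lower}.
\end{thm}

It remains to evaluate the minimum. For $1<p<\infty$, with conjugate exponent $q$, put
\[
\Lambda_p(n)=\frac{\Gamma\left(\frac{n+1}{p}\right)\Gamma\left(\frac{n+1}{q}\right)}{\Gamma\left(\frac{n+1}{2}\right)^2},
\qquad \beta_p=\frac{2}{p^{1/p}q^{1/q}}\geq1 .
\]
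Liu \cite{Liu} proved that $N_p(\Hn^n,\sigma)\geq\Lambda_p(n)$ and conjectured equality; the analogue for $n=0$ is the theorem of Hollenbeck and Verbitsky \cite{HV}. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\Lambda_p(n)\sim\tfrac12\sqrt{pq}\,\beta_p^{\,n+1}\qquad(n\to\infty).
\end{equation}
We prove an upper bound with the same exponential rate.

\begin{thm}\label{thm:upper}
For $1<p<\infty$ there is a constant $C(p)$ such that, for all $n$,
\[
N_p(\Hn^n,\sigma)\leq C(p)\,(n^3\log 2n)^{|\frac12-\frac1p|}\,\Lambda_p(n).
\]
In particular, $N_p(\Hn^n,\sigma)^{1/n}\to\beta_p$ as $n\to\infty$.
\end{thm}

The proof of Theorem \ref{thm:lower} follows the blow-up scheme of \cite{DL}. Its delicate point is to approximate the CR functions of the model by global CR functions on $M$, and this is where \cite{DL} uses property C. We blow up at a point of $M$ farthest from the origin, where the approximants can be written down as entire functions. An intermediate scaling makes the extra real directions into parameters.

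For Theorem \ref{thm:sphere}, the Cayley transform turns the $L^p$ inequality on $\Hn^n$ into a weighted inequality on the sphere. The weight depends on the pole of the transform, and its average over all poles is constant. Theorem \ref{thm:upper} rests on the exact $L^p$ norm of the Fock projection, which Gryc and Kemp \cite{GK} computed from Lieb's theorem on Gaussian kernels \cite{Lie}.

We add some comments.
\begin{enumerate}
\item Theorem \ref{thm:lower} is sharp in every CR codimension $k\geq1$. Indeed, the Szeg\H{o} projection of $\Sp^{2n+1}\times(\Sp^1)^{k-1}\subset\C^{n+k}$, with the product measure, is that of the sphere tensored with the identity. Minimizers are not unique even for $k=1$; see Remark \ref{rmk:nonunique}.
\item For abstract CR manifolds some hypothesis is needed, as \cite{DL} observes using Barrett's examples \cite{Br}. Theorem \ref{thm:lower} does not replace property C in that setting, but Theorem \ref{thm:sphere} shows that the sphere is a minimizer in the class of \cite{DL} as well.
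\item Liu \cite{Liu} also showed that the $L^p$ norm of the Bergman projection of the Siegel domain in $\C^n$ lies between $\Lambda_p(n)$ and $N_p(\Hn^n,\sigma)$, and he bounded it above by a quantity of exponential rate $2^n$. Theorem \ref{thm:upper} determines this norm too up to a polynomial factor.
\item We do not prove Liu's conjecture. Removing the factor in front of $\Lambda_p(n)$ in Theorem \ref{thm:upper} remains open, as does the classification of minimizers.
\end{enumerate}

Section \ref{sec:basics} fixes the definitions and Section \ref{sec:prelim} contains three lemmas. The theorems are proved in Sections \ref{sec:lower}, \ref{sec:sphere} and \ref{sec:upper}.

\section{Szeg\H{o} projections on weighted CR submanifolds}\label{sec:basics}

An embedded $C^2$ submanifold $M\subset\C^m$ without boundary is a \emph{CR submanifold of CR dimension $n$} if $T_xM\cap iT_xM$ has complex dimension $n$ at each point. Its real dimension is $2n+k$, where $k$ is the \emph{CR codimension}; hypersurface type means $k=1$. The bundle $T_{0,1}M=\C TM\cap T_{0,1}\C^m$ has rank $n$ and is of class $C^1$.

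A function $u\in L^1_{\mathrm{loc}}(M)$ is \emph{CR} if, in every chart, $\int u\,\dv X\,dx=0$ for all compactly supported $C^1$ sections $X$ of $T_{0,1}M$. If $\nu$ has positive continuous density, the square-integrable CR functions form a closed subspace $\CR^2(M,\nu)$ of $L^2(M,\nu)$. For an orthogonal projection $P$ of $L^2(M,\nu)$ we set
\[
N_p(P)=\sup\{\|Pf\|_p\colon f\in L^2\cap L^p,\ \|f\|_p\leq1\}.
\]
Self-adjointness gives $N_p(P)=N_q(P)$. When $P$ projects onto $\CR^2(M,\nu)$, this number is $N_p(M,\nu)$.

We identify $\Hn^n$ with $\C^n_z\times\R_t$ and call its Szeg\H{o} projection $\Sz_n$. We write $z\cdot z'=\sum_jz_jz_j'$ and $\hat f(z,\xi)=\int f(z,t)e^{-i\xi t}\,dt$. For $\xi>0$, let $\mathcal F_\xi$ be the Fock space of entire functions in $L^2(\C^n,e^{-2\xi|z|^2})$, and let $\mathcal F_\xi=\{0\}$ for $\xi\leq0$. A function $f\in L^2(\Hn^n)$ is CR if and only if $e^{\xi|z|^2}\hat f(\cdot,\xi)\in\mathcal F_\xi$ for almost every $\xi$ (see \cite[Chapter XII]{Ste} or \cite[Section 3]{DL}). Therefore
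\begin{equation}\label{eq:szego}
\widehat{\Sz_nf}(z,\xi)=1_{\{\xi>0\}}\Big(\frac{2\xi}{\pi}\Big)^n\int_{\C^n}e^{-\xi|z-z'|^2+2i\xi\imag(z\cdot\overline{z'})}\hat f(z',\xi)\,dz'.
\end{equation}
The group law is $(z,t)(z',t')=(z+z',t+t'+2\imag(z\cdot\overline{z'}))$. The convolution $f*K(x)=\int f(y)K(y^{-1}x)\,dy$ satisfies
\begin{equation}\label{eq:conv}
\widehat{f*K}(z,\xi)=\int_{\C^n}\hat K(z-z',\xi)\,e^{2i\xi\imag(z\cdot\overline{z'})}\hat f(z',\xi)\,dz'.
\end{equation}
We say that $f$ has \emph{spectrum in} $I\subset\R$ if $\hat f(z,\xi)=0$ for $\xi\notin I$. Fourier multipliers in $t$ are written as functions of $D=-i\partial_t$.

We shall prove the following form of Theorem \ref{thm:lower}. It also applies when the Hardy space is defined as the closure of the holomorphic polynomials.

\begin{thmp}
Let $(M,\nu)$ be as in Theorem \ref{thm:lower}. Let $P$ be the orthogonal projection onto a closed subspace of $\CR^2(M,\nu)$ that contains the restrictions of all entire functions. Then $N_p(P)\geq N_p(\Hn^n,\sigma)$ for $1\leq p\leq\infty$.
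\end{thmp}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates at a farthest point}

\begin{lem}\label{lem:coord}
Let $M\subset\C^m_Z$ be as in Theorem \ref{thm:lower}, of CR codimension $k$. Then $k\geq1$. After a translation, $0\in M$ and there are complex linear forms $z=(z_1,\dots,z_n)$ and $w=(w_1,w')=(w_1,\dots,w_k)$ on $\C^m$ with the following properties.
\begin{itemize}
\item[(i)] On all of $M$ we have $\imag w_1\geq|Z|^2$ and $|\imag w|\leq C|Z|^2$.
\item[(ii)] The functions $z$ and $\tau=(t,s)=(\real w_1,\real w')$ are coordinates on $M$ near $0$, and
\[
\imag w_1=\varphi(z)+o(|z|^2)+O(|z||\tau|+|\tau|^2).
\]
Here $\varphi(z)=|z|^2+\real Q(z)$ is positive definite and $Q$ is a holomorphic quadratic form.
\item[(iii)] Near $0$, $T_{0,1}M$ has a $C^1$ frame $\overline L_j=\partial_{\overline z_j}+\sum_{l=1}^kb_{jl}\partial_{\tau_l}$ with $b_{jl}(0)=0$ and
\[
b_{j1}=-i\partial_{\overline z_j}\varphi(z)+o(|z|)+O(|\tau|).
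\]
\end{itemize}
\end{lem}

\begin{proof}
Take $x_0\in M$ of maximal modulus and translate it to $0$. Then $|Z+x_0|\leq|x_0|$ on $M$, so the form $w_1=-2iZ\cdot\overline{x_0}$ satisfies $\imag w_1\geq|Z|^2$ on $M$. Thus $\imag w_1|_M$ has a nondegenerate minimum at $0$. In particular $w_1$ is real on $T_0M$, and so vanishes on $T^c=T_0M\cap iT_0M$.

Suppose that $w_1$ vanished on all of $T_0M$. Take a section $\overline L$ of $T_{0,1}M$ with $\overline L(0)=X+iY\neq0$. Since $0$ is a critical point of $w_1|_M$ and $\overline Lw_1\equiv0$,
\[
0=L\overline Lw_1(0)=\Hess w_1(X,X)+\Hess w_1(Y,Y).
\]
The right side has positive imaginary part, a contradiction.

Hence $k\geq1$, and a real complement of $T^c$ in $T_0M$ has a basis $e_1,\dots,e_k$ with $w_1(e_l)=\delta_{1l}$. Together with a complex basis of $T^c$, these vectors are linearly independent over $\C$. Choose forms $z,w$ dual to them, with $w_1$ as above. Then $(z,\tau)$ are coordinates near $0$, and $\Psi=\imag w|_M$ vanishes at $0$ with its differential. This and compactness give (i). The quadratic part $\varphi$ of $\Psi_1(z,0)$ is positive definite, hence so is its Hermitian part, which a linear change of $z$ reduces to $|z|^2$. This gives (ii).

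Near $0$, the bundle $T_{0,1}M$ is the annihilator of $dz$ and $dw$, since it is contained in it and both have rank $n$. The equations $\overline L_j(\tau+i\Psi)=0$ give $(b_{jl})_l=-i(I+i\partial_\tau\Psi)^{-1}\partial_{\overline z_j}\Psi$, and (iii) follows.
\end{proof}

\subsection{A density lemma}

For $\varphi$ as in Lemma \ref{lem:coord}, let $\Hn_\varphi$ be $\C^n\times\R$ with Lebesgue measure and the CR structure spanned by
\[
\overline L{}^0_j=\partial_{\overline z_j}-i(\partial_{\overline z_j}\varphi)\partial_t .
\]
The shear $(z,t)\mapsto(z,t+\imag Q(z))$ is a measure preserving CR isomorphism from $\Hn_\varphi$ to $\Hn^n$. So the Szeg\H{o} projection $\Sz_\varphi$ of $\Hn_\varphi$ has the same $L^p$ norms as $\Sz_n$. The next lemma is a variant of the density lemma of \cite{DL}.

\begin{lem}\label{lem:dense}
The functions
\begin{equation}\label{eq:h}
h(z,t)=e^{a\cdot z}\,u(t+i\varphi(z)),\qquad u(\zeta)=\int_0^\infty\alpha(\xi)e^{i\xi\zeta}\,d\xi,
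\end{equation}
with $a\in\C^n$ and $\alpha\in C_c^\infty(0,\infty)$, span a dense subspace of $\CR^2(\Hn_\varphi)$.
\end{lem}

\begin{proof}
These functions are CR, and they are square-integrable because $\varphi$ is positive definite. After the shear, $e^{\xi|z|^2}\hat h=2\pi\alpha(\xi)e^{a\cdot z-\xi Q(z)}$. Let $g\in\CR^2(\Hn^n)$ be orthogonal to all of them. Then for almost every $\xi>0$, the function $e^{\xi|z|^2}\hat g(\cdot,\xi)$ is orthogonal in $\mathcal F_\xi$ to $e^{a\cdot z-\xi Q}$ for a countable dense set of $a$, and by continuity for all $a$.

The closed span of the functions $e^{a\cdot z-\xi Q}$ is invariant under the unitary operators
\[
G(z)\mapsto G(z+b)e^{-2\xi z\cdot\overline b-\xi|b|^2}\qquad(b\in\C^n).
\]
These act irreducibly on $\mathcal F_\xi$ \cite[Chapter 1]{Fol}. The span is therefore all of $\mathcal F_\xi$, and $g=0$.
\end{proof}

\subsection{Functions with narrow spectrum}

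Let $\mathcal B$ be the operator on functions of $z\in\C$ with kernel
\[
\mathcal B(z,z')=\tfrac2\pi e^{-|z-z'|^2+2i\imag(z\overline{z'})}.
\]
It is the projection onto $\mathcal F_1$, conjugated by multiplication with $e^{-|z|^2}$. The theorem of Gryc and Kemp \cite{GK} states that
\begin{equation}\label{eq:GK}
\|\mathcal B\|_{L^p(\C)\to L^p(\C)}=\beta_p\qquad(1<p<\infty).
\end{equation}
We transfer this bound to $\Hn^n$ by averaging localized copies of $\mathcal B$, in the manner of Herz \cite{Her}.

\begin{lem}\label{lem:narrow}
There is an absolute constant $C$ with the following property. If $1<p<\infty$ and $f\in L^2\cap L^p(\Hn^n)$ has spectrum in $[\lambda(1-\frac1{4n}),\lambda(1+\frac1{4n})]$ for some $\lambda>0$, then $\|\Sz_nf\|_p\leq C\beta_p^n\|f\|_p$.
\end{lem}

\begin{proof}
By the dilations $(z,t)\mapsto(rz,r^2t)$ we may take $\lambda=1$. By \eqref{eq:szego}, $\Sz_n$ is the product of $n$ copies of $\Sz_1$, acting in the variables $(z_j,t)$, and none of them enlarges the spectrum. So it suffices to show that
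\begin{equation}\label{eq:one}
\|\Sz_1f\|_p\leq(\beta_p+C\delta)\|f\|_p
\end{equation}
when $f\in L^2\cap L^p(\Hn^1)$ has spectrum in $[1-\delta,1+\delta]$ and $0<\delta\leq\frac14$.

For $c\in\C$ let
\[
\gamma_c(z)=\tfrac\delta\pi e^{-\delta|z-c|^2},\qquad V_cf(z,t)=e^{-2i\imag(z\overline c)}f(z,t+2\imag(z\overline c)).
\]
The operator $V_c$ is an isometry of $L^p$, and it multiplies $\hat f$ by $e^{2i(\xi-1)\imag(z\overline c)}$. With $\mathcal B$ acting in the $z$ variable, define
\[
\mathcal Af=\int_\C\gamma_c^{1/q}\,V_c\mathcal BV_c^{-1}(\gamma_c^{1/p}f)\,dc .
\]
Since $\int\gamma_c(z)\,dc=1$, H\"older's inequality and \eqref{eq:GK} give
\[
|\langle\mathcal Af,g\rangle|\leq\beta_p\int\|\gamma_c^{1/p}f\|_p\|\gamma_c^{1/q}g\|_q\,dc\leq\beta_p\|f\|_p\|g\|_q .
\]

To compute $\mathcal A$, put $c_0=z/q+z'/p$. Then
\[
\tfrac1q|z-c|^2+\tfrac1p|z'-c|^2=|c-c_0|^2+\tfrac1{pq}|z-z'|^2,\qquad\imag((z-z')\overline{c_0})=\imag(z\overline{z'}).
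\]
Evaluating the Gaussian integral in $c$, we find that $\mathcal A$ acts on $\hat f(\cdot,\xi)$ by the kernel
\[
\frac2\pi\exp\Big(-\Big(1+\frac\delta{pq}+\frac{(\xi-1)^2}\delta\Big)|z-z'|^2+2i\xi\imag(z\overline{z'})\Big).
\]
Fix $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. By \eqref{eq:szego} and \eqref{eq:conv}, $\Sz_1f-\mathcal Af=f*K$, where
\[
\hat K(z,1+\delta\theta)=\frac2\pi\chi(\theta)\Big[(1+\delta\theta)e^{-(1+\delta\theta)|z|^2}-e^{-(1+\delta/(pq)+\delta\theta^2)|z|^2}\Big].
\]
As a function of $\theta$, the right side has $C^2$ norm at most $C\delta e^{-|z|^2/4}$. Two integrations by parts give $|K(z,t)|\leq C\delta^2(1+\delta|t|)^{-2}e^{-|z|^2/4}$. Hence $\|K\|_1\leq C\delta$, and \eqref{eq:one} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We prove Theorem 1$'$. By duality we may assume $p<\infty$, and we may also assume $N_p(P)<\infty$. Identify a neighborhood $U$ of $0$ in $M$ with an open subset of $\C^n\times\R\times\R^{k-1}$ through the coordinates $x=(z,t,s)$ of Lemma \ref{lem:coord}. If $k=1$, everything involving $s$ or $w'$ is to be omitted. After normalizing $\nu$ and shrinking $U$, we have $d\nu=\rho\,dx$ with $\rho(0)=1$ and $\frac12\leq\rho\leq2$. Put
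\[
\Phi_\lambda(z,t,s)=(\lambda^{-1}z,\lambda^{-2}t,\lambda^{-3/2}s),\qquad J_\lambda=\det\Phi_\lambda,\qquad U_\lambda=\Phi_\lambda^{-1}(U).
\]
Extend $\rho_\lambda=\rho\circ\Phi_\lambda$ by zero outside $U_\lambda$. It tends to $1$ locally uniformly as $\lambda\to\infty$.

Fix $f(z,t,s)=f_1(z,t)f_2(s)$, where $f_1,f_2$ are nonzero test functions. For large $\lambda$, $F_\lambda=f\circ\Phi_\lambda^{-1}$ is supported in $U$ and can be regarded as a function on $M$. Let $g_\lambda=(PF_\lambda)\circ\Phi_\lambda$ on $U_\lambda$ and $g_\lambda=0$ elsewhere. Changing variables,
\[
\int|g_\lambda|^p\rho_\lambda\,dx\leq N_p(P)^p\int|f|^p\rho_\lambda\,dx .
\]
The same inequality with exponent $2$ shows that the $g_\lambda$ are bounded in $L^2$. From now on $\lambda\to\infty$ along a sequence on which $g_\lambda$ has a weak $L^2$ limit $g$. By weak lower semicontinuity on compact sets,
\begin{equation}\label{eq:lsc}
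\|g\|_p\leq N_p(P)\|f\|_p .
\end{equation}

\emph{The limit satisfies $\overline L{}^0_jg=0$.} Since $PF_\lambda$ is CR, for every test function $\chi$ and large $\lambda$ we have $\int g_\lambda\dv(\chi X_{j,\lambda})\,dx=0$, where
\[
X_{j,\lambda}=\partial_{\overline z_j}+\lambda(b_{j1}\circ\Phi_\lambda)\partial_t+\lambda^{1/2}\sum_{l\geq2}(b_{jl}\circ\Phi_\lambda)\partial_{\tau_l}.
\]
By Lemma \ref{lem:coord}(iii), the coefficients of $X_{j,\lambda}$ converge locally uniformly to those of $\overline L{}^0_j$. Also $\dv X_{j,\lambda}=\lambda^{-1}(\dv\overline L_j)\circ\Phi_\lambda\to0$ locally uniformly. Hence $\int g\,\overline L{}^0_j\chi\,dx=0$.

\emph{The difference $f-g$ is orthogonal to the model CR functions.} Let $h,a,u$ be as in \eqref{eq:h}. Let $v$ be an entire function on $\C^{k-1}$ whose restriction to $\R^{k-1}$ has Fourier transform in $C_c^\infty$. For some $\eps>0$, integration by parts gives
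\[
|u(\zeta)|\leq\frac{Ce^{-\eps\imag\zeta}}{1+|\zeta|}\quad(\imag\zeta\geq0),\qquad|v(w')|\leq\frac{Ce^{C|\imag w'|}}{(1+|w'|)^k}.
\]
Consider the entire functions on $\C^m$
\[
H_\lambda=e^{\lambda a\cdot z}\,u(\lambda^2w_1)\,v(\lambda^{3/2}w').
\]
By Lemma \ref{lem:coord}(i), on $M$ the exponential factors in the resulting bound for $|H_\lambda|$ contribute at most $\exp(C\lambda|Z|+C\lambda^{3/2}|Z|^2-\eps\lambda^2|Z|^2)$. So for large $\lambda$,
\begin{equation}\label{eq:peak}
|H_\lambda|\leq C(1+\lambda^2|w_1|)^{-1}(1+\lambda^{3/2}|w'|)^{-k}e^{-\eps\lambda^2|Z|^2/2}\qquad\text{on }M.
\end{equation}
Thus $H_\lambda=O(e^{-c\lambda^2})$ on $M\setminus U$, while on $U_\lambda$ the function $|H_\lambda\circ\Phi_\lambda|$ is dominated by the square-integrable function $C(1+|t|)^{-1}(1+|s|)^{-k}e^{-c|z|^2}$. By Lemma \ref{lem:coord}(i) and (ii),
\[
\lambda^2w_1\circ\Phi_\lambda\to t+i\varphi(z),\qquad\lambda^{3/2}w'\circ\Phi_\lambda\to s
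\]
pointwise. Therefore $\rho_\lambda\,H_\lambda\circ\Phi_\lambda\to h\otimes v$ in $L^2$.

By hypothesis $PH_\lambda=H_\lambda$, so
\[
J_\lambda^{-1}\int_MPF_\lambda\,\overline{H_\lambda}\,d\nu=J_\lambda^{-1}\int_MF_\lambda\,\overline{H_\lambda}\,d\nu .
\]
The part of the left side coming from $M\setminus U$ is $O(J_\lambda^{-1/2}e^{-c\lambda^2})$, which tends to zero. Changing variables in the remaining integrals and passing to the limit, we get
\begin{equation}\label{eq:orth}
\langle g,h\otimes v\rangle=\langle f_1,h\rangle\langle f_2,v\rangle .
\end{equation}

The function $g_v=\int g(\cdot,\cdot,s)\overline{v(s)}\,ds$ belongs to $\CR^2(\Hn_\varphi)$, because $\overline L{}^0_jg=0$ and $\overline L{}^0_j$ does not involve $s$. By \eqref{eq:orth} and Lemma \ref{lem:dense}, $g_v=\langle f_2,v\rangle\Sz_\varphi f_1$. The admissible $v$ are dense in $L^2(\R^{k-1})$, so $g=\Sz_\varphi f_1\otimes f_2$. Now \eqref{eq:lsc} reads $\|\Sz_\varphi f_1\|_p\leq N_p(P)\|f_1\|_p$. This extends from test functions to $L^2\cap L^p$ by density, and $N_p(\Sz_\varphi)=N_p(\Hn^n,\sigma)$. \qed

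\section{Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}

Write $\Sp=\Sp^{2n+1}$, let $\Sz$ be its Szeg\H{o} projection, and put $N=N_p(\Hn^n,\sigma)$. By Theorem \ref{thm:lower}, we need only show that $N_p(\Sp,\omega)\leq N$. By duality we may take $p\geq2$. Liu's lower bound and interpolation give $N=\infty$ for $p=\infty$, so let $2\leq p<\infty$.

The Cayley transform
\[
\mathcal C(z,t)=\Big(\frac{2z}{1-iw},\frac{1+iw}{1-iw}\Big),\qquad w=t+i|z|^2,
\]
is a CR diffeomorphism of $\Hn^n$ onto $\Sp\setminus\{b_0\}$, where $b_0=(0,\dots,0,-1)$. For a constant $c_n>0$ it satisfies
\[
\int_{\Hn^n}F\circ\mathcal C\,d\sigma=c_n\int_\Sp F(\zeta)\,|1-\zeta\cdot\overline{b_0}|^{-2(n+1)}\,d\omega(\zeta);
\]
see \cite[Chapter XII]{Ste} or \cite[Section 2]{Liu}. Therefore
\[
\mathcal Uf=c_n^{-1/2}\big((1-\zeta\cdot\overline{b_0})^{n+1}f\big)\circ\mathcal C
\]
defines a unitary map from $L^2(\Sp,\omega)$ onto $L^2(\Hn^n,\sigma)$, and $\mathcal Uf$ is CR exactly when $f$ is CR away from $b_0$. Such an $f$ is CR on all of $\Sp$, because a cutoff of the Euclidean $\eps$-ball about $b_0$ has gradient of $L^2$ norm $O(\eps^{n-1/2})$, which tends to zero. It follows that $\mathcal U\Sz=\Sz_n\mathcal U$.

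Put $W_b(\zeta)=|1-\zeta\cdot\overline b|^{(n+1)(p-2)}$ for $b\in\Sp$. The change of variables formula gives
\[
\int_{\Hn^n}|\mathcal Uf|^p\,d\sigma=c_n^{1-p/2}\int_\Sp|f|^pW_{b_0}\,d\omega .
\]
So for $f\in L^p(\Sp,\omega)$ and $b=b_0$,
\begin{equation}\label{eq:weighted}
\int_\Sp|\Sz f|^p\,W_b\,d\omega\leq N^p\int_\Sp|f|^p\,W_b\,d\omega .
\end{equation}
Since $\Sz$ commutes with unitary rotations, \eqref{eq:weighted} holds for every $b\in\Sp$. Integrate it with respect to $d\omega(b)$. By rotation invariance, $\int_\Sp W_b(\zeta)\,d\omega(b)$ is a finite positive number independent of $\zeta$. Cancelling it leaves $\|\Sz f\|_p\leq N\|f\|_p$. \qed

\begin{rmk}\label{rmk:nonunique}
Let $a\in\C^{n+1}$ with $0<|a|<1$. Each measure $\nu_r=|1-\zeta\cdot\overline a|^{-2r}\omega$ with $0\leq r\leq n+1$ makes $\Sp$ a minimizer. Indeed, conjugating by $(1-\zeta\cdot\overline a)^{-r}$ shows that, for $1<p<\infty$, $N_p(\Sp,\nu_r)$ is the norm of $\Sz$ on $L^p(|1-\zeta\cdot\overline a|^{r(p-2)}\omega)$. This norm is $N$ for $r=0$. It is also $N$ for $r=n+1$, when $\nu_r$ is a multiple of the image of $\omega$ under an automorphism of the ball. Interpolation with change of measure \cite{SW} and Theorem \ref{thm:lower} give the claim. For $0<r<n+1$, the measure $\nu_r$ is not a multiple of such an image.
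\end{rmk}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

By duality we may assume $2<p<\infty$. In this section $C$ depends only on $p$. The letter $\Theta$ stands for constants that depend only on $n$ and $p$ and satisfy $\log\Theta\leq Cn\log2n$. Both may change from line to line.

Let $\psi(\xi)=\exp\big(-1/((\xi-\frac12)(2-\xi))\big)$ on $(\frac12,2)$, and $\psi=0$ elsewhere. Put
\[
\psi_j=\psi(2^{-j}D),\qquad T_j=\psi_j\Sz_n\qquad(j\in\Z).
\]
Then $\|T_j\|_{2\to2}\leq1$.

\subsection{A single scale}

\begin{prop}\label{prop:single}
We have $\|T_j\|_{p\to p}\leq B:=Cn^{1-2/p}\beta_p^n$ for all $j$.
\end{prop}

\begin{proof}
By dilation, take $j=0$. Choose a real $\theta\in C_c^\infty(-1,1)$ with $\sum_{l\in\Z}\theta(\cdot-l)^2=1$, and let $\theta_l=\theta(16nD-l)$ for $4n\leq l\leq48n$. Then $T_0=\sum_l\theta_l\Sz_n\theta_l\psi_0$. Interpolation between the exponents $2$ and $\infty$ gives
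\[
\Big(\sum_l\|\theta_lf\|_p^p\Big)^{1/p}\leq C\|f\|_p,\qquad\Big\|\sum_l\theta_lg_l\Big\|_p\leq Cn^{1-2/p}\Big(\sum_l\|g_l\|_p^p\Big)^{1/p}.
\]
Lemma \ref{lem:narrow} applies to $\theta_l\psi_0f$ with $\lambda=l/(16n)$, and the claim follows.
\end{proof}

\subsection{Well separated scales}

The next proposition is modelled on the Burkholder--Rosenthal inequality for martingales \cite{Bur}. Kernel bounds enter only through their logarithm, as in the multiplier theorems of Carbery \cite{Car} and Seeger \cite{See}. We may assume $B\geq1$.

\begin{prop}\label{prop:sep}
There is a positive integer $\ell\leq Cn\log2n$ such that, if $J\subset\Z$ is a finite set whose elements are at least $\ell$ apart, then for all $f_j\in L^2\cap L^p$,
\[
\Big\|\Big(\sum_{j\in J}|T_jf_j|^2\Big)^{1/2}\Big\|_p\leq CB\,\Big\|\Big(\sum_{j\in J}|f_j|^2\Big)^{1/2}\Big\|_p .
\]
\end{prop}

\begin{proof}
The gauge $|(z,t)|=(|z|^4+t^2)^{1/4}$ is symmetric and satisfies $|xy|\leq|x|+|y|$ \cite{Cyg}. Put
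\[
A=2n+3,\qquad a=\lceil(A+1)(p-2)/2\rceil,\qquad\kappa(x)=(1+|x|)^{-A}.
\]
In polar coordinates, $\|\kappa\|_1$ equals the volume of the unit ball of the gauge, so $\|\kappa\|_1\leq C$. Write $|x|_j=2^{j/2}|x|$, and for a function $F$ let $F^{(j)}(z,t)=2^{j(n+1)}F(2^{j/2}z,2^jt)$.

\emph{Kernel bounds.} By \eqref{eq:szego} and \eqref{eq:conv}, $T_jf=f*K^{(j)}$, where
\[
K(z,t)=\frac1{2\pi}\int\psi(\xi)\Big(\frac{2\xi}\pi\Big)^ne^{-\xi(|z|^2-it)}\,d\xi .
\]
Cauchy's estimates bound the $r$-th derivative of $\psi$ by $C^{r}r^{2r}$ for $r\geq1$. Integrating by parts $A+a+2$ times, we get
\begin{equation}\label{eq:K1}
|K(x)|+|\nabla K(x)|\leq\Theta(1+|x|)^{-A-a},
\end{equation}
where $\nabla$ is the Euclidean gradient. Consequently
\begin{equation}\label{eq:K2}
|K(xy)-K(x)|\leq\Theta\,|y|(1+|y|)^A\kappa(x).
\end{equation}
For $|y|\geq1$ this follows by estimating the two terms separately. For $|y|\leq1$ use the mean value theorem and $a\geq1$: the segment from $x$ to $xy$ has length at most $2|y|(1+|x|)$ and consists of points $xy'$ with $|y'|\leq1$.

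\emph{Slowly varying majorants.} Let $R\geq2$, to be chosen below, and let $\ell=\lceil4\log_2R\rceil$. Put $g_j=T_jf_j$, and define maximal functions of Peetre type \cite{Pee} by
\[
g_j^*(x)=\sup_y\frac{|g_j(xy)|}{(1+R|y|_j)^{A+1}} .
\]
Let $F$, $G$ and $G^*$ be the pointwise $\ell^2(J)$ norms of $(f_j)$, $(g_j)$ and $(g_j^*)$. From \eqref{eq:K2} and the inequality $r(1+r)^A\leq R^{-1}(1+Rr)^{A+1}$ for $r\geq0$, we obtain
\[
|g_j|\leq g_j^*\leq|g_j|+\Theta R^{-1}\,|f_j|*\kappa^{(j)}.
\]
Let $\mathcal M$ be the centered maximal operator over the balls of the gauge. By Vitali's covering lemma and Marcinkiewicz interpolation, its norm on $L^{p/(p-2)}$ is at most $C5^{2n+2}$. Since $\kappa$ is a decreasing function of the gauge, Cauchy--Schwarz gives, for every $\phi\geq0$,
\[
\sum_j\int(|f_j|*\kappa^{(j)})^2\phi\leq\|\kappa\|_1\sum_j\int|f_j|^2\,(\phi*\kappa^{(j)})\leq\|\kappa\|_1^2\int F^2\mathcal M\phi .
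\]
Taking the supremum over the unit ball of $L^{p/(p-2)}$, we conclude that
\begin{equation}\label{eq:Gstar}
\|G^*\|_p\leq\|G\|_p+\Theta R^{-1}\|F\|_p .
\end{equation}

\emph{A weighted $L^2$ estimate.} For $j\in J$ let
\[
W_j=\Big(\sum_{i\in J,\ i<j}(g_i^*)^2\Big)^{(p-2)/4}.
\]
The triangle inequality gives $g_i^*(xy)\leq(1+R|y|_i)^{A+1}g_i^*(x)$. For $i\leq j-\ell$ we have $R|y|_i\leq|y|_j/R$. Hence $W_j(xy)\leq(1+|y|_j/R)^aW_j(x)$. Using this for both $y$ and $y^{-1}$, we get
\[
|W_j(xy)-W_j(x)|\leq aR^{-1}(1+|y|_j)^aW_j(x).
\]
Together with \eqref{eq:K1}, this implies
\[
|W_jg_j-T_j(W_jf_j)|\leq\Theta R^{-1}\,|W_jf_j|*\kappa^{(j)}.
\]
Since $T_j$ is a contraction on $L^2$,
\begin{equation}\label{eq:L2}
\|W_jg_j\|_2\leq(1+\Theta R^{-1})\|W_jf_j\|_2 .
\end{equation}
Now take $R$ to be the maximum of $2$ and the constants $\Theta$ in \eqref{eq:Gstar} and \eqref{eq:L2}. Then $\ell\leq Cn\log2n$.

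\emph{Conclusion.} Telescoping the $(p/2)$-th powers of the partial sums of $\sum_j|g_j|^2$ gives
\[
G^p\leq\frac p2\sum_j|g_j|^2\Big(\sum_{i\leq j}|g_i|^2\Big)^{p/2-1}\leq C\sum_j|g_j|^p+C\sum_j|g_j|^2W_j^2 .
\]
Integrate, and apply Proposition \ref{prop:single} to the first sum and \eqref{eq:L2} to the second. Since $\sum_j|f_j|^p\leq F^p$ and $W_j^2\leq(G^*)^{p-2}$, H\"older's inequality and \eqref{eq:Gstar} yield
\[
\|G\|_p^p\leq CB^p\|F\|_p^p+C\|F\|_p^2\big(\|G\|_p+\|F\|_p\big)^{p-2}.
\]
As $J$ is finite, $\|G\|_p<\infty$. Young's inequality now gives $\|G\|_p\leq CB\|F\|_p$.
\end{proof}

\subsection{Summing over all scales}

Let $f\in L^2\cap L^p(\Hn^n)$ and $f_j=\psi_jf$, so that $T_jf_j=\psi_j^2\Sz_nf$. The function $\Sz_nf$ has spectrum in $[0,\infty)$, and $\sum_j\psi(2^{-j}\xi)^4$ is bounded below for $\xi>0$. The one-dimensional Littlewood--Paley inequalities in the variable $t$ therefore give
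\begin{equation}\label{eq:LP}
\|\Sz_nf\|_p\leq C\Big\|\Big(\sum_{j\in\Z}|T_jf_j|^2\Big)^{1/2}\Big\|_p,\qquad\Big\|\Big(\sum_{j\in\Z}|f_j|^2\Big)^{1/2}\Big\|_p\leq C\|f\|_p,
\end{equation}
with constants independent of $n$.

For each residue class $c$ modulo $\ell$, let $G_c$ and $F_c$ be the pointwise $\ell^2$ norms of $(T_jf_j)_{j\in c}$ and $(f_j)_{j\in c}$. Proposition \ref{prop:sep} and monotone convergence give $\|G_c\|_p\leq CB\|F_c\|_p$. Moreover $\sum_cF_c^p\leq(\sum_cF_c^2)^{p/2}$. By \eqref{eq:LP} and the inequalities of Minkowski and H\"older,
\[
\|\Sz_nf\|_p^2\leq C\sum_c\|G_c\|_p^2\leq CB^2\ell^{1-2/p}\Big(\sum_c\|F_c\|_p^p\Big)^{2/p}\leq CB^2\ell^{1-2/p}\|f\|_p^2 .
\]
Inserting the bounds for $B$ and $\ell$, we obtain
\[
N_p(\Hn^n,\sigma)\leq C\,(n^3\log2n)^{\frac12-\frac1p}\beta_p^n .
\]
By \eqref{eq:stirling}, $\beta_p^n\leq C\Lambda_p(n)$, which proves the stated inequality. The limit follows from this inequality, Liu's lower bound and \eqref{eq:stirling}. \qed

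\begin{thebibliography}{Koh85}

\bibitem[Bar12]{Bc} L. Baracco, \emph{The range of the tangential Cauchy--Riemann system to a CR embedded manifold}, Invent. Math. \textbf{190} (2012), 505--510; erratum, 511--512.

\bibitem[Bar88]{Br} D. E. Barrett, \emph{A remark on the global embedding problem for three-dimensional CR manifolds}, Proc. Amer. Math. Soc. \textbf{102} (1988), 888--892.

\bibitem[Bur73]{Bur} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[Car86]{Car} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoamericana \textbf{2} (1986), 381--396.

\bibitem[Cyg81]{Cyg} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 69--70.

\bibitem[DL22]{DL} G. M. Dall'Ara and B. Lamel, \emph{An extremality property of Szeg\H{o} projections on Heisenberg groups}, arXiv:2209.04209.

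\bibitem[Fol89]{Fol} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem[GK11]{GK} W. E. Gryc and T. Kemp, \emph{Duality in Segal--Bargmann spaces}, J. Funct. Anal. \textbf{261} (2011), 1591--1623.

\bibitem[Her71]{Her} C. Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

\bibitem[HV00]{HV} B. Hollenbeck and I. E. Verbitsky, \emph{Best constants for the Riesz projection}, J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem[Koh85]{Koh} J. J. Kohn, \emph{Estimates for $\overline\partial_b$ on pseudoconvex CR manifolds}, Proc. Sympos. Pure Math., vol. 43, Amer. Math. Soc., 1985, 207--217.

\bibitem[Lie90]{Lie} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990), 179--208.

\bibitem[Liu18]{Liu} C. Liu, \emph{Norm estimates for the Bergman and Cauchy--Szeg\"o projections over the Siegel upper half-space}, Constr. Approx. \textbf{48} (2018), 385--413.

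\bibitem[Pee75]{Pee} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem[See88]{See} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{308} (1988), 259--272.

\bibitem[Ste93]{Ste} E. M. Stein, \emph{Harmonic Analysis: Real-variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[SW58]{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\end{thebibliography}

\end{document}
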